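# Learning Minimal Deterministic Parity Automata in Polynomial Time from Polynomial Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial time algorithm that turns labeled ultimately periodic words into a consistent deterministic parity automaton (DPA). It learns every regular ω-language in the limit from a sample whose size is polynomial in that of a minimal DPA, and the automaton it learns is minimal. The best previous bound on the data, due to Bohn and Löding, was exponential. Our algorithm first learns a succinct representation of the language, and then uses it to choose among automata that are encoded in the examples. We also show that no learner can do without help from the sample that is hard to compute: unless P = NP, minimal DPAs cannot be approximated within any polynomial, nor within a factor $n^{1-\eta}$ on inputs with $n$ states.

## 1 Introduction

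A passive learner builds an automaton from a finite sample of positive and negative example words. It learns a language $L$ in the limit if $L$ has a characteristic sample, on all correctly labeled extensions of which the learner returns one fixed automaton for $L$. Gold [13] showed that deterministic finite automata can be learned in this sense by an algorithm that runs in polynomial time and has characteristic samples of polynomial size. These two requirements, polynomial time and polynomial data, have become the usual standard of efficiency [15].

Gold's method reads the states of the minimal automaton off the right congruence of the language. This fails for deterministic parity automata (DPAs) on infinite words. A language may have a single congruence class and still need many states, its minimal DPAs need not be unique, and finding one is NP-hard [1, 21].

Bohn and Löding [7] gave the first polynomial time passive learner that finds a DPA for every regular ω-language. Their characteristic samples are polynomial in the sizes of two canonical objects, the precise DPA and the syntactic family of right congruences. Both can be exponentially larger than a minimal DPA. Whether polynomial time and polynomial data can be achieved together has, to our knowledge, remained open even for deterministic Büchi automata. We answer this question positively for all DPAs. Our contributions are the following.

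1. We represent languages by *chains* of partial deterministic transition systems without initial states. Each regular ω-language has a canonical chain that is at most polynomially larger than its minimal DPAs. We learn a chain for the language in polynomial time, from data polynomial in the canonical chain (Theorem 5.3).

2. We obtain a polynomial time learner that identifies a **minimal** DPA for **every** regular ω-language from **polynomial** data (Theorem 5.4). The number of priorities and the right congruence are unrestricted.

3. We prove that DPA minimization is hard to approximate, both within any polynomial in the optimum and within a factor $n^{1-\eta}$ (Theorem 6.3). The factor $n$ is trivial. This also rules out, unless P = NP, polynomial time active learners whose hypotheses are DPAs of polynomial size (Corollary 6.4).

The passage from the first result to the second uses coding: one example in the characteristic sample spells out a minimal DPA. Coding alone does not solve the problem, because an extension of the sample may spell out further automata that are smaller, consistent with all examples, and wrong. The learned chain is what exposes them. The third result shows that the samples of *any* learner with polynomial time and data must carry information that is NP-hard to compute.

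After discussing related work, we fix notation in Section 2 and develop chains in Section 3. Section 4 introduces a query model that can be simulated on samples. Section 5 contains the learner, Section 6 the hardness result, and Section 7 some open questions.

### Related Work

Polynomial time and data were known for deterministic ω-automata with one state per class of the right congruence [3, 4, 5], and for a bounded number of states per class together with a bounded number of priorities [6, 7]. There are polynomial learners for families of DFAs [8], but these families can be exponentially larger than DPAs.

Besides [7], the closest work is that of Löding and Walukiewicz [17], who learn minimal history-deterministic co-Büchi automata in polynomial time from polynomial data. Their result covers the co-Büchi languages and returns nondeterministic automata. We follow their plan of simulating an idealized algorithm on the sample, and our synchronizing words play the role of their pointed pairs. The main new ingredient is a small set of *closers* (Lemma 5.1). It lets us learn one level of the parity condition while all deeper levels are still unknown.

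The canonical chain is a variant of known representations. Its levels are the complements of the sets that define the precise priority mappings of [7]. It is closely related to the chains of co-Büchi automata of Ehlers and Schewe [12] and to the layered automata of Casares, Löding and Walukiewicz [10]. We extract it from a DPA by the decomposition of Carton and Maceiras [9], and reduce it as in the minimization of Abu Radi and Kupferman [2]. The reduced components are known in symbolic dynamics as Fischer covers [16]. We prove all the facts about them that we use.

Simulating a query algorithm on a sample goes back to Goldman and Mathias [14]. Encoding the target in an example is a known form of collusion between teacher and learner [14, 18]. Our stepwise construction of synchronizing words resembles the construction of homing sequences by Rivest and Schapire [20].

Exact minimization of deterministic ω-automata was proved NP-hard by Schewe [21] for acceptance on states, and by Abu Radi and Ehlers [1] for acceptance on transitions. Section 6 is an analogue of the inapproximability of the smallest consistent DFA [19]. As in [11], we amplify a coloring gap by a product.

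## 2 Preliminaries

The alphabet $\Sigma$ contains two distinct letters $a$ and $b$, since the one-letter case is trivial. All polynomial bounds may also depend polynomially on $|\Sigma|$.

A *transition system* is a finite, complete, deterministic automaton with an initial state and no acceptance condition. A DPA $\mathcal A$ is a transition system whose transitions carry natural numbers, called priorities. It accepts an ω-word if the least priority occurring infinitely often in the run is even. It is a *co-Büchi automaton* if its priorities lie in $\{1,2\}$. We write $|\mathcal A|$ for the number of states, and $\mathrm{opt}(L)$ for the least size of a DPA for $L$. By closing gaps between priorities, we may assume that they lie in $\{0,\dots,|\mathcal A|\cdot|\Sigma|\}$.

For a regular ω-language $L$, let $u\sim_L u'$ if $u^{-1}L=u'^{-1}L$. The classes of $\sim_L$ form a transition system $\mathcal T_L$ with at most $\mathrm{opt}(L)$ states. For the class $c$ of $u$ we put $L_c=u^{-1}L$. We use the classical fact that two regular ω-languages are equal if they contain the same ultimately periodic words $uv^\omega$.

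A *sample* $S$ is a finite set of ultimately periodic words, each labeled as either positive or negative and given by a pair $(u,v)$. Its size $\|S\|$ is the total length of these pairs. Whether two pairs denote the same word can be decided in polynomial time. A sample *extends* another one if it contains all its labeled words, in any representation.

A *passive learner* maps samples to automata. It is *consistent* if its output always agrees with the labels. A sample $S^L$ consistent with $L$ is *characteristic* for $L$ if the learner returns the same automaton for $L$ on every extension of $S^L$ that is consistent with $L$.

For every sample, one can build in polynomial time a DPA that accepts exactly the positive examples. It is a prefix tree whose branches end in cycles, together with a rejecting sink (see [7, Section 5]). We call it the *default DPA*.

## 3 Canonical chain of a language

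This section defines chains and shows that they can be compared efficiently (Lemma 3.3). We then associate a small chain with each regular ω-language and show that its states can be singled out by short words (Lemma 3.7).

Fix a transition system $\mathcal T$ with state set $C$ and transition function $\delta$, and let $E=C\times\Sigma$ be its set of transitions. A *path* is a word over $E$ that describes consecutive transitions of $\mathcal T$. Its *label* is its projection to $\Sigma$. A *loop* is a nonempty path that ends where it starts.

A *graph over $\mathcal T$* is a finite, possibly empty, partial deterministic transition structure $G$ over the alphabet $E$, without an initial state. Each state has a *type* in $C$, and a transition on $(c,\sigma)$ must lead from type $c$ to type $\delta(c,\sigma)$. A *block* is a strongly connected graph with at least one transition.

We write $p\cdot w$ for the state reached from $p$ on $w$, if there is one, and $G\cdot w$ for the set of all such states. Let
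$$R(p)=\{w\in E^*\mid p\cdot w\text{ is defined}\},\qquad R(G)=\{w\in E^+\mid G\cdot w\neq\emptyset\}.$$
A word $w$ *kills* $G$ if $G\cdot w=\emptyset$. Every word that has $w$ as a factor then kills $G$ as well.

A loop $v$ *survives* in $G$ if all its powers are in $R(G)$. By the pigeonhole principle, a surviving loop satisfies $p\cdot v^h=p$ for some state $p$ and some $1\le h\le|G|$. If $v$ does not survive, then $v^{|G|}$ kills $G$.

**Lemma 3.1.** *For a block $D$ and a graph $G$, the following are equivalent.*

1. *$R(D)\not\subseteq R(G)$.*
2. *$R(p)\not\subseteq R(q)$ for all states $p$ of $D$ and $q$ of $G$.*
3. *From each state of $D$ one can read a word of length at most $|D|\,|G|^2$ that kills $G$.*

*In particular, these conditions can be tested in polynomial time.*

*Proof.* For each state $p$ of $D$, every word of $R(D)$ is a suffix of a word in $R(p)$. So $R(p)\subseteq R(q)$ implies $R(D)\subseteq R(G)$, and (1) implies (2).

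Assume (2), fix $p$, and start with $w=\varepsilon$. As long as $G\cdot w$ contains a state $q$, append a shortest word of $R(p\cdot w)\setminus R(q)$. This word has length at most $|D|\,|G|$. By determinism, each step decreases $|G\cdot w|$, so there are at most $|G|$ steps. This gives (3).

Finally, a word as in (3), extended by one letter inside $D$, lies in $R(D)\setminus R(G)$. Condition (2) is tested by reachability in the product of $D$ and $G$. ∎

**Definition 3.2.** A *chain* $\mathcal C=(\mathcal T,G_1,\dots,G_d)$, with $d\ge0$, consists of a transition system and nonempty graphs over it. Let $G_0$ be $\mathcal T$ with each transition labeled by itself, and let $G_i$ be empty for $i>d$. The size of the chain is $|\mathcal C|=\sum_{i=0}^d|G_i|$.

The *color* of an ω-word is the largest $i$ such that some suffix of its run in $\mathcal T$, viewed as a word over $E$, can be read in $G_i$. The language $L(\mathcal C)$ consists of the words of even color. The color of a loop is the largest $i$ such that the loop survives in $G_i$.

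A word whose run ends in $v^\omega$, for a loop $v$, has the color of $v$. The color of an ultimately periodic word can therefore be computed in polynomial time. The language $L(\mathcal C)$ is regular, since it is a Boolean combination of languages of nondeterministic Büchi automata. Every DPA can be viewed as a chain of polynomial size: take its own transition system for $\mathcal T$, and its transitions of priority at least $i$ for $G_i$.

**Lemma 3.3.** *Equivalence of two chains of total size $m$ can be decided in polynomial time. If they are inequivalent, they disagree on a word $xy^\omega$ with $|xy|\le4m^4$.*

*Proof.* Let the chains be $(\mathcal T,G_1,\dots)$ and $(\mathcal T',G'_1,\dots)$. Write $G_{>i}$ for the disjoint union of $G_{i+1},G_{i+2},\dots$, and similarly $G'_{>j}$.

For given $i$ and $j$, form the product of $G_i$ and $G'_j$, synchronized on $\Sigma$. Keep only the states whose pair of types is reachable in $\mathcal T\times\mathcal T'$. A strongly connected component $D$ with at least one transition is a block over $\mathcal T$ and also a block over $\mathcal T'$. Call $D$ *exact* if $R(D)\not\subseteq R(G_{>i})$ in the first reading and $R(D)\not\subseteq R(G'_{>j})$ in the second.

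Suppose an ultimately periodic word has color $i$ in the first chain and $j$ in the second. Write it as $xy^\omega$ such that $y$ loops on the state that $x$ reaches in $\mathcal T\times\mathcal T'$. The two resulting loops survive in $G_i$ and $G'_j$, so a power of $y$ labels a closed path in the product. High powers of these loops kill $G_{>i}$ and $G'_{>j}$. Hence the component of this closed path is exact.

Conversely, start in any state of an exact component. By Lemma 3.1 we can read a word that kills $G_{>i}$, then one that kills $G'_{>j}$, and then return by a nonempty path. The label $y$ of this closed path has length at most $2m^4+m^2$. Some $x$ with $|x|\le m^2$ reaches the pair of types of the starting state. The word $xy^\omega$ has colors $i$ and $j$.

So the chains are inequivalent if and only if there is an exact component for some $i,j$ of different parity. This can be tested by Lemma 3.1. ∎

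**The canonical chain.** Now let $L$ be regular and $\mathcal T=\mathcal T_L$. A loop at the class $c$ with label $y$ is *positive* if $y^\omega\in L_c$, and *negative* otherwise. It *has the sign of $i$* if it is positive and $i$ is even, or negative and $i$ is odd. All powers of a loop have the same sign.

We first collect the paths that lie on negative loops. Among the loops that stay within these paths we take the positive ones, collect their paths, and keep alternating.

**Definition 3.4.** Let $F_0$ be the set of all nonempty paths. For $i\ge1$, let $Z_i$ be the set of loops that have the sign of $i$ and all of whose powers are in $F_{i-1}$. Let $F_i$ be the set of nonempty prefixes of words in $Z_i$.

These sets satisfy $F_0\supseteq F_1\supseteq\cdots$. In the notation of [7], the path from $c$ with label $x$ is in $F_{i+1}$ exactly if $x\notin P_{c,i}$. There these sets are recognized from a single initial state, which can cost exponentially many states. We recognize them by graphs instead.

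**Example 3.5.** The following two languages are taken from [7]. Each has one class, so we identify paths with their labels.

(a) Let $L$ require every letter of $\Sigma$ to occur infinitely often. Then $F_1$ consists of the nonempty words that miss some letter, and $F_2=\emptyset$. A graph for $F_1$ has one state for each letter, with self-loops on all other letters. The precise DPA has $2^{|\Sigma|}-1$ states.

(b) Let $L\subseteq\{a,b\}^\omega$ require finitely many $b$ or infinitely many $aba$. Then $F_1$ consists of the nonempty words without the factor $aba$, $F_2=a^+$, and $F_3=\emptyset$.

In general, the sets $F_i$ can be read off any DPA $\mathcal A$ for $L$ in which all states are reachable. Let $H_0$ be $\mathcal A$ viewed as a graph over $\mathcal T_L$, where the type of a state is the class of the words that reach it. For $i\ge1$, let $H_i$ be the union of all nonempty closed paths in $H_{i-1}$ whose least priority has the parity of $i$.

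**Lemma 3.6.** *Let the priorities of $\mathcal A$ lie in $\{0,\dots,k-1\}$.*

*(a) For $i\ge1$, the graph $H_i$ is a disjoint union of blocks, and $R(H_i)=F_i$. The graph $H_k$ is empty.*

*(b) Giving each transition the largest $i$ such that it belongs to $H_i$ as its new priority yields an equivalent DPA.*

*Proof.* (a) Each transition of $H_i$ lies on a closed path, so $H_i$ is a disjoint union of blocks. In each block, a transition of least priority lies on one of the defining closed paths, so this priority has the parity of $i$. By induction, all priorities in $H_i$ are at least $i$. Hence $H_k$ is empty.

We have $R(H_0)=F_0$. Assume $R(H_{i-1})=F_{i-1}$. A path in a block of $H_i$ extends to a closed path through a transition of least priority in that block. The loop read along this closed path has the sign of $i$ and survives in $H_{i-1}$, so it is in $Z_i$. Thus $R(H_i)\subseteq F_i$.

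Conversely, each $v\in Z_i$ survives in $H_{i-1}$, so a power of $v$ is read along a closed path of $H_{i-1}$. Since $v$ has the sign of $i$, this closed path belongs to $H_i$. Thus $F_i\subseteq R(H_i)$.

(b) The transitions that a run takes infinitely often form a closed path. Let $i$ be maximal such that this path lies in $H_i$, so that its least new priority is $i$. Its least old priority has the parity of $i$, because otherwise the path would lie in $H_{i+1}$. ∎

Call a disjoint union of blocks *reduced* if $R(D)\not\subseteq R(D')$ for distinct blocks $D,D'$, and $R(p)\ne R(q)$ for distinct states $p,q$.

To reduce $H_i$, first delete, one at a time, blocks whose words can all be read in another remaining block. Then merge all states with the same set $R(p)$. Such states have the same type and, by Lemma 3.1, lie in the same block. Merging is compatible with the transitions and preserves the sets $R(p)$. The result is a reduced graph $G_i$ with $R(G_i)=F_i$.

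We apply this to a minimal DPA and call $\mathcal C_L=(\mathcal T_L,G_1,\dots,G_d)$ the *canonical chain* of $L$, where $d$ is the last index with $F_d\neq\emptyset$. Up to isomorphism it does not depend on the DPA, as Lemma 5.2 will show.

**Lemma 3.7.** *Let $N=|\mathcal C_L|$ and $n=\mathrm{opt}(L)$.*

*(a) $N\le n(n|\Sigma|+1)$.*

*(b) For $i\ge1$, the set $Z_i$ consists of the loops whose color is at least $i$ and has the parity of $i$.*

*(c) With initial state $c$, the chain $\mathcal C_L$ accepts $L_c$. In particular, $L(\mathcal C_L)=L$.*

*(d) For $i\ge1$ and each state $p$ of $G_i$, there is a nonempty word $x$ with $|x|\le3N^3$ and $G_i\cdot x=\{p\}$.*

*Proof.* Part (a) follows from Lemma 3.6(a) with $k\le n|\Sigma|+1$.

Let $v$ be a loop of color $j$. Since the sets $F_i$ decrease, $v$ survives exactly in $G_0,\dots,G_j$. If $v$ had the sign of $j+1$, all its powers would be in $Z_{j+1}$, and $v$ would survive in $G_{j+1}$. So $v$ has the sign of $j$. This proves (b). It also proves (c) for ultimately periodic words, which suffices.

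For (d), let $D$ be the block of $p$. Since $G_i$ is reduced, condition (2) of Lemma 3.1 holds for $D$ and each other block, and hence for $D$ and their union. So some word $x$ of length at most $N^3$ satisfies $\emptyset\ne G_i\cdot x\subseteq D$. While $G_i\cdot x$ contains two states, append a word of length at most $N^2$ that can be read from exactly one of them. The set shrinks and stays nonempty, so after fewer than $N$ steps one state remains. Finally, append a nonempty path of length at most $N$ from this state to $p$. ∎

## 4 Search procedures

A characteristic sample can do more than answer membership queries. It can also exhibit the least word with a property that membership queries can verify, even if that word is hard to find. Further examples cannot disturb this answer, because no smaller witness exists. We turn this observation into a model of computation.

**Definition 4.1.** A *search procedure* consists of a deterministic main program and a polynomial time algorithm $\mathsf{Test}$. The algorithm $\mathsf{Test}$ receives a parameter string $\tau$ and a quadruple of words over $\Sigma$. It may ask whether ultimately periodic words belong to the target language $L$, and it then accepts or rejects.

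The main program accesses $L$ only through *searches*. A search with parameter $\tau$ returns the least quadruple that $\mathsf{Test}$ accepts, or reports that there is none. Quadruples are ordered by total length and then lexicographically. The *cost* on $L$ is the number of steps of the main program, where a search costs one step plus the lengths of its parameter and its answer.

The work of finding an answer is not charged. Components that a test ignores are empty in the answer. By ignoring all four, a search can be used to ask a yes/no question.

**Lemma 4.2.** *For every search procedure there is a polynomial time algorithm $\mathsf{Sim}$ on samples with the following property. If the procedure halts on $L$ with cost $t$, then there is a sample $S^L$, consistent with $L$ and of size polynomial in $t$, such that $\mathsf{Sim}$ returns the output of the procedure on every extension of $S^L$ consistent with $L$.*

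*Proof.* Given $S$, let $W$ be the set of prefixes of the first components $u$ of the pairs $(u,v)$ in $S$. The algorithm $\mathsf{Sim}$ runs the main program and reports failure once the cost exceeds $\|S\|$.

To answer a search, it runs $\mathsf{Test}$ on all quadruples in $W^4$, looking up membership queries in $S$. A quadruple is discarded if one of its queries is not in $S$. The answer is the least accepted quadruple, if there is one. Since $|W|\le\|S\|+1$, all of this takes polynomial time.

Now consider the run of the procedure on $L$. Let $S^L$ contain the following words, labeled according to $L$:

- the word $a^tb^\omega$;
- the word $xab^\omega$ for each component $x$ of each answer;
- all words that $\mathsf{Test}$ queries when it accepts these answers.

The size of $S^L$ is polynomial in $t$.

Let $S$ extend $S^L$ and be consistent with $L$. In every representation $(u,v)$ of $xab^\omega$, the word $xa$ is a prefix of $u$. So all answers lie in $W^4$, and likewise $\|S\|\ge t$.

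We show by induction that each search is answered correctly. Any quadruple accepted in the simulation is also accepted with access to $L$, because $S$ is consistent with $L$. So if the true search finds nothing, neither does the simulation. Otherwise the true answer lies in $W^4$ and all its queries are in $S$. It is therefore accepted in the simulation, and it is the least accepted quadruple. ∎

## 5 DPA learner

By Lemma 4.2, it suffices to find a minimal DPA by a search procedure of polynomial cost. We first describe two subroutines that construct one level of the canonical chain from the previous one, and then assemble the learner.

Let $\mathcal C_L=(\mathcal T_L,G_1,\dots,G_d)$ have size $N$. For now, fix $i\ge1$ and assume that we know $\mathcal T_L$, a word $u_c$ of length less than $N$ in each class $c$, the graph $G_{i-1}$, and a number $M\ge N$. Put $\ell=3M^3$. A path from $c$ is passed to $\mathsf{Test}$ as the pair of $u_c$ and its label, so one search can ask for two paths.

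Membership of $v$ in $Z_i$ can be decided with one query. We check that $v$ is a loop that survives in $G_{i-1}$. If it starts in $c$ and has label $y$, the query $u_cy^\omega$ gives its sign.

Membership in $F_i$ is harder. Call a path $y$ a *closer* of a nonempty path $w$ if $wy\in Z_i$, so that $F_i$ consists of the paths that have a closer. One example can show that $w\in F_i$, but the statement $w\notin F_i$ concerns all possible closers. The first subroutine removes this quantifier.

**Subroutine $\mathsf{Closers}$.** Start with $Y=\emptyset$ and repeat the following.

1. Search for a nonempty path $w$ with $|w|\le(M+2)\ell$ and a closer $y$ of $w$ with $|y|\le\ell$, such that no word of $Y$ is a closer of $w$. If there are none, return $Y$.
2. Add the words $y(wy)^s$ for $M\le s<2M$ to $Y$.

The powers in line 2 serve two purposes. The loop $wy$ may need several repetitions before it returns to the same state of a graph. Moreover, a closer that is to work for other paths must by itself prevent survival on deeper levels. In Example 3.5(b), for instance, the empty word is a closer of $abb$ for $i=1$. It is not a closer of $a$, since the loop $a$ has color 2.

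**Lemma 5.1.** *Line 2 of $\mathsf{Closers}$ is executed at most $N^2$ times. At the end, a nonempty path of length at most $(M+2)\ell$ is in $F_i$ if and only if it has a closer in $Y$.*

*Proof.* Let $p,q$ be states of a graph $G_j$, where $j\ge i$ has the parity of $i$. Say that a word $r$ *serves* $(p,q)$ if $q\cdot r=p$ and $r$ kills $G_{j+1}$. Such an $r$ is a closer of every nonempty $w'$ with $p\cdot w'=q$. Indeed, $w'r$ is a loop that survives in $G_j$ but not in $G_{j+1}$. It therefore has color $j$ and is in $Z_i$ by Lemma 3.7(b).

Consider any path $w$ with a closer $y$, and put $v=wy$. By Lemma 3.7(b), the color $j$ of $v$ is at least $i$ and has the parity of $i$. Choose a state $p$ of $G_j$ and $1\le h\le N$ with $p\cdot v^h=p$, and let $q=p\cdot w$. The word $v^M$ kills $G_{j+1}$.

Suppose that $w$ and $y$ are found in line 1. Then no word of $Y$ serves $(p,q)$. Some $s$ with $M\le s<2M$ makes $s+1$ a multiple of $h$, and for this $s$ we have
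$$q\cdot yv^s=p\cdot v^{s+1}=p.$$
Since $yv^s$ contains $v^M$, it serves $(p,q)$. So each execution of line 2 serves a new pair, and there are at most $N^2$ pairs.

Now let $w\in F_i$ have length at most $(M+2)\ell$, and define $v,j,p,q$ from an arbitrary closer of $w$. The block of $p$ can read $v^M$, which kills $G_{j+1}$. By Lemma 3.1, we can read from $q$ a word of length at most $N^3$ that kills $G_{j+1}$, and then return to $p$. So $w$ has a closer of length at most $N^3+N\le\ell$. Since the last search found nothing, $w$ has a closer in $Y$. The converse holds by definition. ∎

From now on, $\mathsf{Test}$ can decide membership in $F_i$ for words of length at most $(M+2)\ell$. The second subroutine uses this to find the blocks of $G_i$ one at a time. It extends a word to the left until the word determines a single state, and then explores the block of that state.

**Subroutine $\mathsf{Blocks}$.** Start with the empty graph $G$ and repeat the following.

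1. Search for $z\in F_i\setminus R(G)$ with $|z|\le\ell$. If there is none, return $G$.
2. As long as a search finds paths $x,y$ of length at most $\ell$ with
$$xz\in F_i,\qquad zy\in F_i,\qquad xzy\notin F_i,$$
replace $z$ by $xz$.
3. Build a new block whose states are words over $E$, starting with the state $\varepsilon$. Process each state $r$ and each $e\in E$ with $zre\in F_i$ as follows. For every existing state $r'$, search for a path $y$ with $|y|\le\ell$ such that exactly one of $zrey$ and $zr'y$ is in $F_i$. If this search finds nothing for some $r'$, let the $e$-transition from $r$ lead to the first such $r'$. Otherwise, let it lead to a new state $re$. The type of a state $r$ is the class in which $zr$ ends.
4. Add the new block to $G$.

**Lemma 5.2.** *$\mathsf{Blocks}$ returns a graph isomorphic to $G_i$. In each pass, line 2 replaces $z$ fewer than $N$ times.*

*Proof.* Assume inductively that $G$ consists of copies of distinct blocks of $G_i$. If no block is missing, line 1 returns $G$. Otherwise line 1 finds a word, by Lemma 3.7(d) applied to a state of a missing block.

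Consider a replacement in line 2. We have $\emptyset\ne G_i\cdot xz\subseteq G_i\cdot z$. The inclusion is strict, because $y$ can be read from some state of the larger set and from no state of the smaller one. So there are fewer than $N$ replacements, and $|z|\le N\ell$ throughout. In particular, all words tested so far are short enough for Lemma 5.1.

We claim that $G_i\cdot z$ is a singleton after line 2. Otherwise it contains distinct states $p\cdot z$ and $p'\cdot z$. As $G_i$ is reduced, we may assume that some $y$ with $|y|\le N^2$ can be read from $p'\cdot z$ but not from $p\cdot z$. By Lemma 3.7(d), some $x$ with $|x|\le\ell$ has $G_i\cdot x=\{p\}$. Then $xz\in F_i$, $zy\in F_i$ and $xzy\notin F_i$, so line 2 would not have stopped.

Let $G_i\cdot z=\{q\}$, and let $D$ be the block of $q$. It can read the word found in line 1, which is a suffix of $z$. So $D$ has not been found before.

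For every word $w$, we have $zw\in F_i$ if and only if $w\in R(q)$. Distinct states of $D$ are separated by words of length at most $N^2$. Hence line 3 identifies $re$ with $r'$ exactly if $q\cdot re=q\cdot r'$, and $r\mapsto q\cdot r$ is an isomorphism from the new block to $D$. Each state $r$ has length less than $N$, so the words tested in line 3 also have length at most $(M+2)\ell$. ∎

### Formal description of the learner

The learner knows neither $\mathcal T_L$ nor $N$. It computes the former directly and tries increasing bounds for the latter.

**Step 1.** Construct $\mathcal T_L$ with representatives $u_c$, starting from $\varepsilon$. For each representative $u$, each letter $\sigma$ and each representative $u'$, search for $x,y$ such that exactly one of $u\sigma xy^\omega$ and $u'xy^\omega$ is in $L$. If there are none for some $u'$, the $\sigma$-transition from $u$ leads to $u'$. Otherwise it leads to the new representative $u\sigma$. Set $M=1$.

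**Step 2.** For $i=1,2,\dots$, run $\mathsf{Closers}$ and $\mathsf{Blocks}$ with the bound $M$, using the graph obtained for level $i-1$ in place of $G_{i-1}$. Stop when $\mathsf{Blocks}$ returns the empty graph, and let $\mathcal C$ be the resulting chain.

Since $M$ may be too small, we abandon the attempt, increase $M$ by one and restart Step 2 in each of the following cases:

- in one call of $\mathsf{Closers}$ or one pass of $\mathsf{Blocks}$, line 2 makes more than $M^2$ updates;
- the total number of states, including those of $\mathcal T_L$, exceeds $M$;
- a constructed transition violates the types.

**Step 3.** Search for $x,y$ such that $\mathcal C$ and $L$ disagree on $xy^\omega$. If they exist, increase $M$ by one and return to Step 2.

**Step 4.** Search for the code of a DPA that is equivalent to $\mathcal C$, and return this DPA.

Here the *code* of a DPA with states $1,\dots,n$ and initial state 1 is a word over $\{a,b\}$. It lists the target and the priority of each transition in binary, in fields of width $\lceil\log_2(n|\Sigma|+1)\rceil$. Its length is polynomial and strictly increasing in $n$. The test in Step 4 asks no membership queries and runs in polynomial time by Lemma 3.3.

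We can now prove the main results. The first one uses only Steps 1 to 3, so its samples contain no codes of automata.

**Theorem 5.3.** *There is a consistent polynomial time passive learner that returns chains and has, for every regular ω-language $L$, a characteristic sample of size polynomial in $|\mathcal C_L|$.*

*Proof.* We show that Steps 1 to 3 find a chain for $L$ at a cost polynomial in $N=|\mathcal C_L|$.

A search in Step 1 finds nothing exactly if $u\sigma\sim_Lu'$, so this step constructs $\mathcal T_L$. To bound the answers, apply Lemma 3.3 to two copies of $\mathcal C_L$ with different initial states. By Lemma 3.7(c), any two classes are separated by a word $xy^\omega$ with $|xy|\le4(2N)^4$.

An attempt in Step 2 has cost polynomial in $M$ and $N$, whether or not $M\ge N$. Indeed, all its searches have explicit length bounds, every pass of $\mathsf{Blocks}$ that does not return creates a state, and the remaining loops are cut off. For $M=N$, Lemmas 5.1 and 5.2 show by induction on $i$ that the attempt is not abandoned and yields $\mathcal C_L$.

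Step 3 finds nothing exactly if $L(\mathcal C)=L$. Otherwise its answer has length at most $4(M+N)^4$ by Lemma 3.3. So the procedure stops with a chain for $L$ for some $M\le N$, and its total cost is polynomial in $N$.

The passive learner runs the algorithm $\mathsf{Sim}$ of Lemma 4.2. It returns the result if this is a chain consistent with the sample, and the default DPA otherwise. It is thus consistent and runs in polynomial time on every sample. On every extension of $S^L$ consistent with $L$, the simulation produces the same chain for $L$, which passes the consistency check. ∎

**Theorem 5.4.** *There is a consistent polynomial time passive learner for DPAs such that every regular ω-language $L$ has a characteristic sample of size polynomial in $\mathrm{opt}(L)$. On every extension of this sample that is consistent with $L$, the learner returns the same DPA for $L$, and this DPA has exactly $\mathrm{opt}(L)$ states.*

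*Proof.* By the previous proof and Lemma 3.7(a), Steps 1 to 3 find a chain $\mathcal C$ for $L$ at a cost polynomial in $\mathrm{opt}(L)$. The test in Step 4 then accepts exactly the codes of DPAs for $L$. The least of these describes a DPA with $\mathrm{opt}(L)$ states and has polynomial length. So the whole procedure has polynomial cost. As before, we apply Lemma 4.2 and fall back on the default DPA whenever the simulation does not produce a consistent DPA. ∎

Step 4 can be restricted to Büchi or co-Büchi automata, or to automata with priorities on states. The same proof then yields a minimal automaton of that kind, from data polynomial in its size, for every language that has one.

## 6 Hardness of finding small DPAs

Step 4 takes the automaton from the sample. One might hope to avoid this by settling for a DPA that is only polynomially larger than a minimal one. In this section we show that such a DPA is hard to find even when the language is completely known.

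Fix $r\ge2$, and let $\Gamma$ be a simple undirected graph on $V=\{1,\dots,n\}$, where $n\ge r$. Constants in asymptotic notation may depend on $r$. We cut ω-words over $V$ into *rounds*
$$v_1\cdots v_r\;t\;u_1\cdots u_r$$
of length $2r+1$, and call $t$ the *pointer* of the round. The round has *exit* $j\in\{1,\dots,r\}$ if $t\le r$, $v_t=u_j$, and $v_t$ is adjacent to $u_h$ for all $h\ne j$. A round has at most one exit. Let $K_\Gamma$ consist of the words in which all but finitely many rounds have an exit that equals the pointer of the next round.

An automaton that knows the pointer in advance needs to store only one of $v_1,\dots,v_r$. To catch up when it does not know the pointer, it must retain enough about each of them to tell it apart from its neighbors. A coloring provides this information.

**Lemma 6.1.** *From a proper coloring of $\Gamma$ with $\chi$ colors, one can construct a deterministic co-Büchi automaton for $K_\Gamma$ with $O(n\chi^r)$ states. For fixed $r$, this takes polynomial time.*

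*Proof.* The automaton keeps its position in the round and a prediction $g\in\{1,\dots,r\}$ of the pointer, initially 1. It stores the vertex $v_g$, the colors of $v_1,\dots,v_r$, and the value $\min(t,r+1)$.

While reading $u_1\cdots u_r$, it finds the first $j$ such that $u_j$ has the color of $v_t$. It takes $j=1$ if there is none or if $t>r$. At the same time it checks that $t=g$ and that the round has exit $j$, which needs only $v_g$ and a constant amount of further memory. The last transition of the round has priority 1 if the check fails. All other transitions have priority 2. The value $j$ becomes the next prediction.

If almost all checks succeed, the input is in $K_\Gamma$. Conversely, if a round has an exit, then $j$ equals this exit regardless of $g$, because the coloring is proper. So on a word of $K_\Gamma$, almost all predictions are right and almost all checks succeed. ∎

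**Lemma 6.2.** *Suppose that $U\subseteq V$ contains no independent set with more than $\alpha$ vertices, and let $\beta=(\alpha+1)^{r-1}$. Then every DPA for $K_\Gamma$ has at least $\frac13(|U|/\beta)^r$ states.*

*Proof.* By Lemma 6.1, the language $K_\Gamma$ has a DPA with priorities in $\{0,1,2\}$, so $F_3=\emptyset$ by Lemma 3.6(a). By Lemma 3.6(b), every DPA $\mathcal B$ for $K_\Gamma$ can therefore be relabeled with priorities in $\{0,1,2\}$ after removing unreachable states. Assume that this has been done and that $|U|^r>3|\mathcal B|\beta^r$.

Fix a state $q$. Classify the words of $U^r$ by the state they reach from $q$ and by the least priority they visit. Some class has more than $\beta^r$ words. So for some position $t$, more than $\beta$ vertices occur at position $t$ in the words of this class. By the Erdős–Szekeres bound, any $\binom{\alpha+r-1}{r-1}\le\beta$ vertices contain an independent set of size $\alpha+1$ or a clique of size $r$. Hence these vertices contain a clique $u_1,\dots,u_r$.

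For each $j$, choose a word $x_j$ in the class whose letter at position $t$ is $u_j$. The round $\rho_{q,j}=x_j\,t\,u_1\cdots u_r$ has pointer $t$ and exit $j$. The pointer, the state reached from $q$, and the least priority visited do not depend on $j$. We denote the pointer by $t(q)$ and the state reached by $\mathrm{next}(q)$.

Let $q_0$ be the initial state and $q_{h+1}=\mathrm{next}(q_h)$. All words $\rho_{q_0,j_0}\rho_{q_1,j_1}\cdots$ produce the same sequence of least priorities per round, so $\mathcal B$ accepts all of them or none. But the choice $j_h=t(q_{h+1})$ for all $h$ gives a word in $K_\Gamma$, whereas a choice with $j_h\ne t(q_{h+1})$ for all $h$ gives a word outside it. This is a contradiction. ∎

We combine these bounds with a theorem of Zuckerman [22]: for every $\epsilon>0$, it is NP-hard to approximate the chromatic number $\chi(\Gamma)$ of a graph with $n$ vertices within a factor $n^{1-\epsilon}$.

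**Theorem 6.3.** *Let $0<\eta\le1$ and $\gamma\ge1$. Unless P = NP, no polynomial time algorithm transforms every deterministic co-Büchi automaton $\mathcal A$ over $\{a,b\}$ into an equivalent DPA with*
$$O\big(|\mathcal A|^{1-\eta}\cdot\mathrm{opt}(L(\mathcal A))^{\gamma}\big)$$
*states.*

*Proof.* Suppose there is such an algorithm. Choose $r\ge2$ with $(r+2)(1-\eta)+3\gamma<r-1$, and let $\epsilon=1/r^2$.

Given $\Gamma$, map the words of length $\lceil\log_2n\rceil$ over $\{a,b\}$ onto $V$. Let $K$ be the preimage of $K_\Gamma$ under the induced map on ω-words. A co-Büchi automaton for $K_\Gamma$ yields one for $K$ that is at most $2n$ times as large, by buffering letters. A DPA for $K$ yields a DPA for $K_\Gamma$ on the same states: read one fixed code word for each vertex and take the least priority on the way.

Apply Lemma 6.1 to the coloring with $n$ colors. This gives, in polynomial time, a co-Büchi automaton $\mathcal A$ for $K$ with $O(n^{r+2})$ states. Let $\mathcal B$ be the output of the assumed algorithm on $\mathcal A$.

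If $\chi(\Gamma)\le n^\epsilon$, then $\mathrm{opt}(K)=O(n^3)$ by Lemma 6.1. By the choice of $r$, we get $|\mathcal B|=o(n^{r-1})$.

If $\chi(\Gamma)\ge n^{1-\epsilon}$, remove independent sets of size at least $2n^\epsilon$ for as long as possible. At most $n^{1-\epsilon}/2$ sets are removed, so the remaining set $U$ needs at least $n^{1-\epsilon}/2$ colors and has at least that many vertices. Its independence number $\alpha$ satisfies $\alpha+1\le3n^\epsilon$. Lemma 6.2 gives
$$|\mathcal B|=\Omega\big(n^{(1-r\epsilon)r}\big)=\Omega(n^{r-1}).$$

So for large $n$, the size of $\mathcal B$ proves either that $\chi(\Gamma)<n^{1-\epsilon}$ or that $\chi(\Gamma)>n^\epsilon$. Since $1\le\chi(\Gamma)\le n$, either statement determines $\chi(\Gamma)$ up to a factor $n^{1-\epsilon}$. Hence P = NP. ∎

By complementation, the same holds for deterministic Büchi automata as inputs. The case $\eta=1$ has the following consequences for learning.

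**Corollary 6.4.** *Unless P = NP, the following hold already over $\{a,b\}$.*

*(a) For no polynomial time passive DPA learner can one compute, in polynomial time from an arbitrary DPA for $L$, a characteristic sample of size polynomial in $\mathrm{opt}(L)$.*

*(b) No learner with membership and equivalence queries learns all regular ω-languages $L$ in time polynomial in $\mathrm{opt}(L)$ and the length of the longest counterexample, while using as hypotheses only DPAs of size polynomial in $\mathrm{opt}(L)$.*

*Proof.* In (a), running the learner on the computed sample would give an equivalent DPA of size polynomial in $\mathrm{opt}(L)$, contrary to Theorem 6.3.

In (b), answer the queries from a given DPA $\mathcal A$. By Lemma 3.3, this takes polynomial time, and all counterexamples have length polynomial in $|\mathcal A|$. So the whole run takes polynomial time, and the final hypothesis contradicts Theorem 6.3. ∎

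An NP oracle does suffice for the task in (a). Given a DPA for $L$, each search of Section 5 asks for the least solution of a polynomial time predicate, and this solution has polynomial length if it exists. The samples of Theorem 5.4 can therefore be computed in polynomial time with such an oracle.

## 7 Conclusion

Deterministic parity automata can be learned in the limit in polynomial time from polynomial data, and the learned automaton can be required to be minimal. The proof separates the identification of the language, done by learning a chain, from the search for a small deterministic automaton, which is NP-hard even approximately. We have not optimized the polynomials, and we do not claim that the learner is practical.

Two questions remain open. Angluin and Fisman [3] also ask for characteristic samples that can be computed in polynomial time. Corollary 6.4 does not exclude this when the given DPA is already minimal, but our construction uses least witnesses, which we do not know how to compute efficiently. Second, Corollary 6.4 leaves room for an active learner whose hypotheses are chains or layered automata. Such a learner would have to find short closers without the help of searches.
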